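\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ec}{\mathfrak E_c}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{restate}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{again}{}

\title[Homeomorphism groups of Menger compacta and carpets]{The topological type of the homeomorphism groups of Menger compacta and Sierpi\'nski carpets}
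\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the topology of the homeomorphism groups of Menger manifolds, and of Sierpi\'nski carpets of dimension other than three. Each of these groups is homeomorphic to the countable power of complete Erd\H os space. We first prove that all systems of gauges on a tree that are entwined, in a suitable sense, have homeomorphic limit spaces. We then find such a system on every almost zero-dimensional closed group of homeomorphisms that can slide points along an arc.
\end{abstract}

\maketitle

\section{Introduction}

The homeomorphism group of a highly symmetric compactum is often a familiar space. For a compact surface or a compact Hilbert cube manifold it is locally homeomorphic to Hilbert space, and for the Cantor set it is homeomorphic to the irrationals. The Menger compacta and the Sierpi\'nski carpets are also highly symmetric, but their homeomorphism groups fit neither pattern. These groups are totally disconnected, and yet they have dimension one.

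Their study goes back to Brechner \cite{Bre}. Oversteegen and Tymchatyn \cite{OT} showed that they are \emph{almost zero-dimensional}, and that this forces their dimension to be at most one. Dijkstra \cite{Dij05} found a gap in Brechner's argument for the lower bound and gave a new proof, by embedding in these groups the \emph{complete Erd\H os space} \cite{Erd}
\[
\Ec=\bigl\{x\in\ell^2 : x_i\in\{0,1,\tfrac12,\tfrac13,\dots\}\text{ for all }i\bigr\}.
\]

The work of Kawamura, Oversteegen and Tymchatyn \cite{KOT} suggested that the groups might be homeomorphic to $\Ec$. Dijkstra, van Mill and Stepr\=ans \cite{DvMS} showed that they are not, and that $\Ec$ differs from its countable power $\Ec^\omega$. This left $\Ec^\omega$ as the candidate. Dijkstra characterized $\Ec^\omega$ in \cite{Dij11}, and the subgroups preserving a suitable countable dense set have been identified with the rational Erd\H os space \cite{DvM10,DV}. To our knowledge the topological type of the full group has remained open in every case, including the Menger curve and the planar carpet. In this paper we show that the candidate is correct.

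\subsection*{Menger manifolds and Sierpi\'nski carpets}
Write $\mu^n$ for the $n$-dimensional universal Menger compactum. Homeomorphism groups carry the compact-open topology.

\begin{theorem}\label{thm:menger}
Let $M$ be a non-empty $\mu^n$-manifold, $n\geq1$, for instance $\mu^n$ itself. Then $\Homeo(M)$ is homeomorphic to $\Ec^\omega$.
\end{theorem}

\begin{theorem}\label{thm:carpet}
Let $X$ be the $n$-dimensional Sierpi\'nski carpet, where $n\geq1$ and $n\neq3$. Then $\Homeo(X)$ is homeomorphic to $\Ec^\omega$.
\end{theorem}

The restriction $n\neq3$ enters only through the extension theorem that we quote from \cite{Can}. Combining the case $n=1$ of both theorems with the trichotomy of Kapovich and Kleiner \cite{KK} gives:

\begin{cor}
Suppose that a hyperbolic group does not split over a finite or two-ended subgroup, and that its boundary is one-dimensional and is not a circle. Then the homeomorphism group of the boundary is homeomorphic to $\Ec^\omega$.
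\end{cor}

Both theorems are instances of one statement. Call an arc \emph{flexible} for a group $G$ if every reparametrization of a subarc extends to an element of $G$ supported near that subarc (Definition \ref{def:flexible}).

\begin{theorem}\label{thm:general}
Let $X$ be a compact metric space and let $G$ be a closed subgroup of $\Homeo(X)$. If $G$ is almost zero-dimensional and $X$ contains a $G$-flexible arc, then $G$ is homeomorphic to $\Ec^\omega$.
\end{theorem}

The first hypothesis is necessary, since $\Ec^\omega$ satisfies it. The second cannot simply be dropped, as the Cantor set shows. We do not know whether the intermediate Menger compacta $M^m_n$, with $n+1<m<2n+1$, contain flexible arcs. If they do, the theorem applies to them too.

\subsection*{Entwined gauges}
The plan of the proof has a parallel in the work of Charney, Cordes and Sisto on Morse boundaries \cite{CCS}. Such a boundary is a union of strata indexed by Morse gauges, and these strata can be wild. Rather than describe them, Charney, Cordes and Sisto enlarge them, by adding translates of a fixed piece, until each stratum is standard and has empty interior in the next. They call such strata \emph{entwined}, and they prove, by matching nested clopen partitions, that an entwined chain of Cantor sets has only one possible limit.

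We take two analogous steps, and borrow their terminology. A tree of clopen partitions of $G$ approximates each element by a sequence of ``centers''. The branches that come from elements of $G$ are those on which countably many real gauges, measuring the oscillation of the centers, stay finite. We call a system of gauges entwined if at every node the gauges can be raised independently by any prescribed amounts, up to a small error. Matching trees then shows that the limit space is always $\Ec^\omega$ (Theorem \ref{thm:unique}). This matching is also close in spirit to the uniqueness of the Lelek fan \cite{BO,Cha} and to the characterizations in \cite{Dij11}.

The natural gauges on $G$ need not be entwined, because a move that raises one of them disturbs the others. We therefore perturb them. To each node we add translates of its center by homeomorphisms that slide along the flexible arc, and we measure oscillation only after undoing the accumulated sliding. A forward slide then raises a single gauge, by any amount we like. The moves themselves are akin to those Dijkstra used to embed $\Ec$ in \cite{Dij05}.

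\subsection*{Outline}
Section 2 collects what we need about Erd\H os spaces and homeomorphism groups. Section 3 treats gauges on trees and proves the uniqueness theorem. Section 4 studies flexible arcs. In Section 5 we prove Theorem \ref{thm:general} and deduce Theorems \ref{thm:menger} and \ref{thm:carpet}.

\section{Background}

All spaces are separable and metrizable, and $\N=\{0,1,2,\dots\}$.

\subsection{Erd\H os spaces}
A space is \emph{almost zero-dimensional} if each point has a neighborhood basis whose members are intersections of clopen sets. This property passes to subspaces. We use two known results.

\begin{theorem}[\cite{OT,KOT}; see also \cite{DvM10}]\label{thm:universal}
Every almost zero-dimensional space embeds in $\Ec$.
\end{theorem}

\begin{theorem}[\cite{DvM09}]\label{thm:Ec}
A non-empty space $E$ is homeomorphic to $\Ec$ if and only if it has a coarser zero-dimensional topology $\mathcal W$ with the following property. For every $x\in E$ and every neighborhood $U$ of $x$ in $E$, there is a neighborhood $V$ of $x$ in $E$ that is closed and topologically complete with respect to $\mathcal W$, and is a nowhere dense subset of $(U,\mathcal W)$.
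\end{theorem}

It will be convenient to work with a different model of $\Ec$. Let $\Lambda$ be the set of sequences $x=(x_i)$ of non-negative rationals with $\varphi(x):=\sum x_i<\infty$. We call the $x_i$ the \emph{digits} of $x$. Give $\Lambda$ the coarsest topology in which $\varphi$ is continuous and each digit is locally constant. Since digits are non-negative,
\begin{equation}\label{eq:conv}
x^m\to x \iff \text{each digit of $x^m$ is eventually that of $x$, and }\limsup\varphi(x^m)\leq\varphi(x).
\end{equation}

\begin{lemma}\label{lem:model}
$\Lambda$ is homeomorphic to $\Ec$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the topology generated by the digits. A neighborhood $U$ of $x$ contains, for some $k$ and $\epsilon$, all $y$ that share the first $k$ digits of $x$ and have $\varphi(y)<\varphi(x)+2\epsilon$. Let $V$ consist of those $y$ that share these digits and have $\varphi(y)\leq\varphi(x)+\epsilon$. This is a neighborhood of $x$. It is closed in the product $\Q_{\geq0}^\N$ of discrete spaces, so it is closed and complete for $\mathcal W$. Increasing one far digit of any $y\in V$ by a suitable amount gives a point of $U-V$, so $V$ is nowhere dense in $(U,\mathcal W)$. Theorem \ref{thm:Ec} applies.
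\end{proof}

The next lemma will give our trees infinite branching.

\begin{lemma}\label{lem:separate}
Let $Y\subseteq\Lambda$, and let $(p_m)$ be a sequence in $Y$ with no subsequence converging in $Y$. After passing to a subsequence, there are pairwise disjoint clopen sets $O_m\subseteq Y$, forming a locally finite family in $Y$, with $p_m\in O_m$.
\end{lemma}

\begin{proof}
Choose $k_m\geq m$ so that the digits of $p_m$ after the first $k_m$ sum to less than $2^{-m}$. Let $O'_m$ be the set of points of $Y$ that share the first $k_m$ digits of $p_m$. Suppose $h_j\in O'_{m_j}$ converges to $g\in Y$, where $m_j\to\infty$. Then $\varphi(p_{m_j})\leq\varphi(h_j)+2^{-m_j}$, so $p_{m_j}\to g$ by \eqref{eq:conv}, a contradiction. Thus $\{O'_m\}$ is locally finite. In particular we can pass to a subsequence with $p_m\notin O'_j$ whenever $j>m$. Put $O_m=O'_m-\bigcup_{j>m}O'_j$.
\end{proof}

\subsection{Homeomorphism groups}
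For homeomorphisms $g,h$ of a compact metric space $(X,d)$, set
\[
d(g,h)=\sup_x d(gx,hx),\qquad |g|=d(g,\id),\qquad D(g,h)=d(g,h)+d(g^{-1},h^{-1}).
\]
Both $d$ and $D$ induce the compact-open topology, and $D$ is complete. Note that $d(g^{-1},h^{-1})=|g^{-1}h|$. We say that $g$ is \emph{supported in} $N$ if it is the identity outside $N$. The following argument is due to Oversteegen and Tymchatyn \cite{OT}.

\begin{lemma}\label{lem:azd}
Let $X$ be a compact metric space of dimension $n\geq1$ in which every non-empty open set contains an $n$-sphere. Then $\Homeo(X)$ is almost zero-dimensional.
\end{lemma}

\begin{proof}
We show that each ball $B=\{h:d(h,g_0)\leq\epsilon\}$ is an intersection of clopen sets. Let $g\notin B$. There is an $n$-sphere $\Sigma\subseteq X$ such that $g(\Sigma)$ misses the closed $\epsilon$-neighborhood $K$ of $g_0(\Sigma)$. Since $\dim X=n$, there is a map $f\colon X\to S^n$ that is a homeomorphism on $g(\Sigma)$ and is constant on $K$. The set of $h$ for which $f\circ h|_\Sigma$ is null-homotopic is clopen, contains $B$, and does not contain $g$.
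\end{proof}

\section{Limits of gauges}

In this section we attach a limit space to any map from a tree to a complete metric space, and we identify this space for entwined systems of gauges.

Let $T$ be the tree of finite sequences in $\N$, with root $\varnothing$. We write $|s|$ for the length of a node $s$, and $s\leq t$ if $s$ is a prefix of $t$. A \emph{branch} is an element $b\in\N^\N$, and $b|k$ is its prefix of length $k$.

\begin{definition}
Let $c\colon T\to Z$ be a map to a complete metric space, and let $b_m\to b$ be a convergent sequence in $\N^\N$. We say that $c$ is \emph{steady} along $(b_m)$ if the double limit $\lim_{m,k\to\infty}c(b_m|k)$ exists. Two maps on $T$ are \emph{equivalent} if they are steady along the same convergent sequences of branches.
\end{definition}

For fixed $k$ we have $b_m|k=b|k$ once $m$ is large. So the double limit, if it exists, equals $\lim_k c(b|k)$. By completeness, $c$ is steady along $(b_m)$ if and only if for every $\epsilon>0$ there is $k$ such that
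\begin{equation}\label{eq:cauchy}
d\bigl(c(b|k),c(b_m|n)\bigr)<\epsilon\quad\text{for all large $m$ and all $n\geq k$.}
\end{equation}
Steadiness is preserved by continuous maps. A map to a countable product is steady exactly when all its coordinates are.

The \emph{limit space} $L(c)$ is the set of branches $b$ for which $\lim_k c(b|k)$ exists. We topologize it by embedding it, via $b\mapsto(b,(c(b|k))_k)$, in the product of $\N^\N$ with the space of convergent sequences under the uniform metric. Thus $b\in L(c)$ if and only if $c$ is steady along the constant sequence $b$. Also, $b_m\to b$ in $L(c)$ if and only if $b_m\to b$ in $\N^\N$ and $c$ is steady along $(b_m)$. Hence \emph{equivalent maps have the same limit space, with the same topology}.

\begin{definition}
A \emph{gauge} is a function $T\to[0,\infty)$ that is non-decreasing along branches. A system of gauges $V=(V_0,V_1,\dots)\colon T\to\R^\N$ is \emph{entwined} if, for every node $s$ of length $k$ and every $\Delta\in[0,\infty)^{k+1}$, infinitely many children $t$ of $s$ satisfy
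\[
|V_l(t)-V_l(s)-\Delta_l|\leq2^{-k}\qquad(0\leq l\leq k).
\]
\end{definition}

\begin{remark}\label{rem:sum}
By \eqref{eq:cauchy}, a sum of two gauges is steady if and only if both summands are.
\end{remark}

To compare with \cite{CCS}, consider the closed sets of branches on which $V_0$ stays at most $a$, for varying $a$. In an entwined system, each of these strata has empty interior in every stratum with larger $a$.

\begin{example}\label{ex:model}
Label the children of each node of length $k$ bijectively by $\Q_{\geq0}^{k+1}$. On passing to a child, increase $V_0,\dots,V_k$ by the entries of its label, and leave the other gauges unchanged. Starting from $V(\varnothing)=0$, this defines an entwined system. A branch amounts to a sequence of non-negative rationals for each $l$, and it lies in $L(V)$ when each of these sequences is summable. Comparing \eqref{eq:conv} with \eqref{eq:cauchy}, we see that $L(V)$ is homeomorphic to $\Lambda^\N$. By Lemma \ref{lem:model}, it is homeomorphic to $\Ec^\omega$.
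\end{example}

Up to homeomorphism there are no other examples.

\begin{theorem}\label{thm:unique}
If $V$ is an entwined system of gauges, then $L(V)$ is homeomorphic to $\Ec^\omega$.
\end{theorem}

\begin{proof}
Let $V'$ be the system of Example \ref{ex:model}. We build an automorphism $f$ of the rooted tree $T$ level by level. Suppose $f(s)$ is defined, where $|s|=k$. Call a child $t$ of $s$ and a child $t'$ of $f(s)$ \emph{compatible} if
\[
\bigl|(V_l(t)-V_l(s))-(V'_l(t')-V'_l(f(s)))\bigr|\leq2^{-k}\qquad(0\leq l\leq k).
\]
Since both systems are entwined, each child on either side is compatible with infinitely many children on the other. Going back and forth, we find a bijection between the two sets of children that pairs compatible ones. This defines $f$ on the children of $s$.

For each $l$, the function $V_l-V'_l\circ f$ changes by at most $2^{-k}$ between levels $k$ and $k+1$, once $k\geq l$. By \eqref{eq:cauchy} it is steady along every convergent sequence of branches. So $V$ is equivalent to $V'\circ f$, and $f$ induces a homeomorphism $L(V)\to L(V')$.
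\end{proof}

\subsection{From convergence to gauges}
We now replace an arbitrary map $c\colon T\to Z$ by gauges, using truncated variation in the sense of \cite{Loc}. Let $q\colon Z\times Z\to[0,\infty)$ satisfy the triangle inequality and $q\leq d$. It need not be symmetric. For $j\in\N$, define a gauge by
\[
\Var^q_j(s)=\max\sum_{i}\bigl(q(c(s_i),c(t_i))-2^{-j}\bigr)_+,
\]
where the maximum is over all finite chains $s_1\leq t_1\leq s_2\leq t_2\leq\dots\leq s$.

\begin{lemma}\label{lem:var}
\begin{enumerate}
\item If $t$ is a child of $s$, then $\Var^q_j(t)\leq\Var^q_j(s)+q(c(s),c(t))$.
\item If $c$ is steady along $(b_m)$, then so is each $\Var^q_j$.
\item The map $c$ is equivalent to $(\Var^d_j)_{j\in\N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\leq t$. Take a maximizing chain for $t$, and replace all its nodes beyond $s$ by $s$.

If $t$ is a child of $s$, at most one non-zero term is affected, and it drops by at most $q(c(s),c(t))$. This gives (1).

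Suppose instead that the values of $c$ on the nodes from $s$ to $t$ have diameter $\eta\leq2^{-j}$. Then terms with both nodes in this range vanish. At most one term straddles $s$, and it drops by at most $\eta$. So $\Var^q_j(t)\leq\Var^q_j(s)+\eta$, and (2) follows from \eqref{eq:cauchy}.

Finally, appending the pair $(s,t)$ to a chain for $s$ gives
\[
d(c(s),c(t))\leq2^{-j}+\Var^d_j(t)-\Var^d_j(s).
\]
If all $\Var^d_j$ are steady, this inequality verifies \eqref{eq:cauchy} for $c$. Together with (2), this proves (3).
\end{proof}

For a real-valued map, the gauges can be chosen so that moving upward affects only one of them.

\begin{lemma}\label{lem:free}
To each map $y\colon T\to\R$ one can assign gauges $F,B_0,B_1,\dots$, whose values at a node $s$ depend only on the values of $y$ at prefixes of $s$, so that the following hold.
\begin{enumerate}
\item The map $y$ is equivalent to $(F,B_0,B_1,\dots)$.
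\item Given $\Delta\geq0$ and the values of $y$ at the prefixes of $s$, there is $r\geq0$ such that any child $t$ of $s$ with $y(t)=y(s)+r$ has $F(t)=F(s)+\Delta$.
\item If $t$ is a child of $s$ with $y(t)\geq y(s)$, then $B_j(t)=B_j(s)$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q(u,u')=(u-u')_+$, and define, for the map $y$,
\[
B_j=\Var^q_j,\qquad F(s)=\max_{t\leq s}\bigl(y(t)-y(\varnothing)\bigr)+\sum_j2^{-j}\arctan\Var^d_j(s).
\]
Item (3) follows from Lemma \ref{lem:var}(1). The increment of $F$ is a continuous function of $r$ that vanishes at $r=0$ and tends to infinity with $r$. This gives (2).

If $y$ is steady along $(b_m)$, then so are the running maximum and, by Lemma \ref{lem:var}, all the truncated variations. The series converges uniformly, so $F$ is steady too.

Conversely, suppose that $F$ and all the $B_j$ are steady along $b_m\to b$. The sequence $y(b|k)$ is bounded above, since $F$ is bounded on $b$. Since each $B_j$ is bounded on $b$, the sequence is also bounded below and crosses no interval downward infinitely often. So it converges, and therefore each $\Var^d_j$ is bounded on $b$. By Remark \ref{rem:sum}, $\arctan\Var^d_j$ is steady along $(b_m)$, and we have just seen that its limit is less than $\pi/2$. Hence each $\Var^d_j$ is steady, and so is $y$.
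\end{proof}

\section{Flexible arcs}

Throughout this section $X$ is a compact metric space, $G$ is a closed subgroup of $\Homeo(X)$, and $A\subseteq X$ is an arc. We identify $A$ with $[0,1]$, but measure distances with the metric of $X$. Let $\Gamma$ be the group of increasing homeomorphisms of $A$. An \emph{extension} of $\alpha\in\Gamma$ is an element $v\in G$ with $v|_A=\alpha$.

\begin{definition}\label{def:flexible}
The arc $A$ is \emph{$G$-flexible} if, for every subarc $J\subseteq A$ and every open set $N\supseteq J$ in $X$, each $\alpha\in\Gamma$ supported in $J$ has an extension supported in $N$.
\end{definition}

Assume from now on that $A$ is $G$-flexible. Our goal is Proposition \ref{prop:clopen}, which finds small extensions inside any clopen neighborhood of the identity. A \emph{modulus} is a non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(u)\to0$ as $u\to0$. We begin by controlling the size of extensions.

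\begin{lemma}\label{lem:fragment}
There is a modulus $\omega$ such that, for every neighborhood $N$ of $A$, each $\alpha\in\Gamma$ has an extension $v$ supported in $N$ with $|v|\leq\omega(|\alpha|)$.
\end{lemma}

\begin{proof}
Extensions supported in $N$ always exist, and the identity extends itself. So it suffices to find, for each $\epsilon>0$, a $\delta>0$ independent of $N$ such that $|\alpha|<\delta$ allows $|v|\leq3\epsilon$.

Choose $0=a_0<\dots<a_p=1$ so that each $[a_{i-1},a_i]$ has diameter less than $\epsilon$. For $0<i<p$, choose pairwise disjoint subarcs $J_i$ of diameter less than $\epsilon$ with $a_i$ in the interior of $J_i$. If $|\alpha|$ is small enough, then $\alpha(a_i)$ is also interior to $J_i$. There is then $\beta\in\Gamma$, supported in $\bigcup J_i$, such that $\beta^{-1}\alpha$ fixes every $a_i$.

Treating odd and even $i$ separately, we have written $\alpha$ as a product of three elements, each supported in a finite disjoint union of subarcs of diameter less than $\epsilon$. By flexibility, each of the three has an extension supported in a disjoint union of open subsets of $N$ of diameter less than $\epsilon$. The product of these extensions is the required $v$.
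\end{proof}

Next we multiply many extensions. Their sizes need not be summable, but errors will not accumulate if the supports shrink to $A$ fast enough.

\begin{definition}
Let $v_1,\dots,v_k$ be extensions of elements of $\Gamma$, where $k\geq0$. A neighborhood $N$ of $A$ is \emph{$\eta$-thin} for them if for each $x\in N$ there is $a\in A$ with
\[
d(x,a)<\eta\quad\text{and}\quad d(v_i\cdots v_kx,\,v_i\cdots v_ka)<\eta\quad(1\leq i\leq k).
\]
A finite or infinite sequence of extensions $v_1,v_2,\dots$ is \emph{thin}, with parameters $\eta_0\geq\eta_1\geq\cdots$, if there are neighborhoods $N_0\supseteq N_1\supseteq\cdots$ of $A$ such that $N_k$ is $\eta_k$-thin for $v_1,\dots,v_k$ and $v_{k+1}$ is supported in $N_k$.
\end{definition}

By uniform continuity, every sufficiently small neighborhood of $A$ is $\eta$-thin for given $v_1,\dots,v_k$.

\begin{lemma}\label{lem:thin}
Let $(v_j)$ be a thin sequence with parameters $(\eta_j)$. Put $U_k=v_1\cdots v_k$ and $\alpha_k=U_k|_A$, and let $k<m$.
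\begin{enumerate}
\item $|U_k^{-1}U_m|\leq2\eta_k+\max_{k<j\leq m}\bigl(|v_j|+|\alpha_k^{-1}\alpha_{j-1}|\bigr)$.
\item For all $\alpha\in\Gamma$ and $\epsilon>0$ there is $\delta>0$, depending on nothing else, with the following property. If $\eta_k<\delta$, if $|v_j|<\delta$ for $k<j\leq m$, and if $D(\alpha_j,\alpha)<\delta$ for $k\leq j\leq m$, then $D(U_k,U_m)<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin N_k$, then $U_mx=U_kx$. Suppose $x\in N_k$, and let $j\in(k,m]$ be the largest index with $x\in N_{j-1}$. Then $v_{j+1},\dots,v_m$ fix $x$, and $z=v_jx$ lies in $N_{j-1}$. Let $a\in A$ be the point that thinness of $N_{j-1}$ provides for $z$.

The point $U_k^{-1}U_mx=v_{k+1}\cdots v_{j-1}z$ is within $\eta_k$ of $\alpha_k^{-1}\alpha_{j-1}a$, and $d(a,x)\leq\eta_k+|v_j|$. This proves (1).

Under the hypotheses of (2), item (1) gives $d(U_k^{-1},U_m^{-1})\leq5\delta$. Let $a'\in A$ be the point that thinness of $N_k$ provides for $x$. Then $d(a,a')<3\delta$. Moreover $U_mx=U_{j-1}z$ is within $\delta$ of $\alpha_{j-1}a$, and $U_kx$ is within $\delta$ of $\alpha_ka'$. Hence
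\[
d(U_mx,U_kx)\leq4\delta+d(\alpha a,\alpha a'),
\]
and (2) follows from the uniform continuity of $\alpha$.
\end{proof}

The proof of the next statement adapts Erd\H os's argument \cite{Erd} that clopen subsets of his spaces are unbounded.

\begin{proposition}\label{prop:clopen}
There is a modulus $\Omega$ with the following property. For every neighborhood $N$ of $A$ and every clopen set $C\subseteq G$ containing the identity, each $\alpha\in\Gamma$ has an extension $v\in C$ supported in $N$ with $|v|\leq\Omega(|\alpha|)$.
\end{proposition}

\begin{proof}
We may assume $\alpha\neq\id$. For $\tau\in[0,1]$ let $\alpha^\tau=(1-\tau)\id+\tau\alpha\in\Gamma$, and put $\lambda=\max_{\tau,\tau'}|(\alpha^\tau)^{-1}\alpha^{\tau'}|$. Then $\lambda$ is bounded by a fixed modulus of $|\alpha|$.

We construct a thin sequence with parameters $\eta_k=2^{-k}\lambda$, whose partial products $U_k$ lie in $C$ and extend $\alpha^{\tau_k}$, where $0=\tau_0\leq\tau_1\leq\cdots$. Given $v_1,\dots,v_k$, choose an $\eta_k$-thin neighborhood $N_k\subseteq N$ inside the previous ones. Call $\tau\in[\tau_k,1]$ \emph{reachable} if $\beta=(\alpha^{\tau_k})^{-1}\alpha^\tau$ has an extension $v$ supported in $N_k$ with $|v|\leq\omega(|\beta|)$ and $U_kv\in C$. Note that $\tau_k$ is reachable. If $1$ is reachable, set $\tau_{k+1}=1$ and stop after this step. Otherwise choose a reachable $\tau_{k+1}$ for which $\tau_{k+1}-\tau_k$ is at least half its supremum. In either case let $v_{k+1}$ be the corresponding extension.

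Suppose the process never stops. Then $(\tau_k)$ converges, so $(\alpha^{\tau_k})$ converges and $|v_k|\to0$. By Lemma \ref{lem:thin}(2), $U_k$ converges to some $U$, which lies in $C$ because $C$ is closed. Since $C$ is also open, there is $\epsilon>0$ such that $U_kv\in C$ for all large $k$ and all $v\in G$ with $|v|<\epsilon$. By Lemma \ref{lem:fragment}, there is then $\rho>0$ such that $\min(1,\tau_k+\rho)$ is reachable for all large $k$. As $1$ is never reachable, we get $\tau_{k+1}\geq\tau_k+\rho/2$ for all large $k$, which is impossible.

So some $U_m\in C$ extends $\alpha$. It is supported in $N$, and $|U_m|\leq\omega(\lambda)+3\lambda$ by Lemma \ref{lem:thin}(1).
\end{proof}

Finally, we set up coordinates on $G$ that record sliding. Fix pairwise disjoint subarcs $I_*,I_0,I_1,\dots$ of $A$ with diameters tending to zero, and identify each $I_l$, $l\in\N$, with $[-\infty,\infty]$. For $r\in\R^\N$, let $\sigma_r\in\Gamma$ act on $I_l$ by $u\mapsto u-r_l$ and as the identity elsewhere. The map $r\mapsto\sigma_r$ is a continuous homomorphism $\R^\N\to\Gamma$.

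\begin{lemma}\label{lem:coordinates}
There is a continuous map $\theta\colon G\to\R^\N$ such that $\theta(g)$ depends only on the restriction of $g$ to $\bigcup_{l\in\N}I_l$, and $\theta(gv)=\theta(g)+r$ whenever $v$ extends $\sigma_r$.
\end{lemma}

\begin{proof}
Let $w$ be a Whitney map \cite{Whi}, that is, a continuous function on the non-empty closed subsets of $X$ that vanishes on points and is strictly increasing under inclusion. On $I_l$, the function
\[
u\longmapsto w\bigl(g[-\infty,u]\bigr)-w\bigl(g[u,\infty]\bigr)
\]
is strictly increasing, changes sign, and is jointly continuous in $(g,u)$. Let $\theta_l(g)$ be its unique zero. The stated properties follow at once.
\end{proof}

\section{Erd\H os homeomorphism groups}

We can now prove the general theorem, which we restate.

\begin{again}[Theorem \ref{thm:general}]
Let $X$ be a compact metric space and let $G$ be a closed subgroup of $\Homeo(X)$. If $G$ is almost zero-dimensional and $X$ contains a $G$-flexible arc, then $G$ is homeomorphic to $\Ec^\omega$.
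\end{again}

\begin{proof}
We keep the notation of Section 4, and give $G$ the complete metric $D$. By Theorem \ref{thm:universal} and Lemma \ref{lem:model}, we may regard $G$ as a subspace of $\Lambda$. So each $g\in G$ has digits and a value $\varphi(g)$.

\smallskip
\emph{Step 1: the data and the gauges.}
To each node $s\in T$ we will assign a clopen set $P_s\subseteq G$, a center $c(s)\in P_s$, an element $v_s\in G$, and a neighborhood $N_s$ of $A$. We take $P_\varnothing=G$ and $v_\varnothing=\id$. For $|s|=k$, put
\[
U(s)=v_{s|1}v_{s|2}\cdots v_{s|k},\qquad y(s)=\theta(c(s)),\qquad z(s)=c(s)U(s)^{-1}.
\]
Thus $y$ records the sliding, and $z$ is the center with the sliding undone.

Applying Lemma \ref{lem:free} to the $l$-th coordinate of $y$ gives gauges $F_l$ and $B_{l,j}$, $j\in\N$. Fix a listing $W_0,W_1,\dots$ of all the $B_{l,j}$ together with the gauges $\Var^D_j$ of $z$, and set
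\[
V_l=F_l+W_l.
\]
The value $V(s)$ depends only on the data at the prefixes of $s$. We will arrange the following.
\begin{enumerate}
\item[(a)] As $t$ runs over the children of $s$, the sets $P_t$ partition $P_s$.
\item[(b)] The first $|s|$ digits are constant on $P_s$, and $\varphi(c(s))\leq\inf_{P_s}\varphi+2^{-|s|}$.
\item[(c)] If $t$ is a child of $s$, then $v_t$ is an extension of $\sigma_r$, where $r=y(t)-y(s)$. It is supported in $N_s$ and satisfies $|v_t|\leq\Omega(|\sigma_r|)$.
\item[(d)] $N_s$ is $2^{-|s|}$-thin for $v_{s|1},\dots,v_s$, and $N_t\subseteq N_s$ when $s\leq t$.
\item[(e)] The system $V$ is entwined.
\end{enumerate}

\smallskip
\emph{Step 2: the construction.}
Choose $c(\varnothing)$ and $N_\varnothing$ to satisfy (b) and (d). Suppose the data have been chosen on all prefixes of a node $s$ of length $k$. We construct its children.

By flexibility, there is $e\in G$ that extends a non-trivial element of $\Gamma$ supported in $I_*$, and is itself supported in an open set of arbitrarily small diameter. All powers of $e$ are then uniformly close to the identity. So we can arrange that the points $p_m=c(s)e^m$ satisfy
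\begin{equation}\label{eq:small}
p_m\in P_s,\qquad \theta(p_m)=y(s),\qquad D\bigl(p_mU(s)^{-1},z(s)\bigr)<2^{-k-1}.
\end{equation}
No subsequence of the powers of a non-trivial element of $\Gamma$ converges in $\Gamma$. Hence $(p_m)$ has no convergent subsequence in $G$. By Lemma \ref{lem:separate}, after passing to a subsequence and reindexing, there is a locally finite family of disjoint clopen sets $O_m\subseteq P_s$ with $p_m\in O_m$.

Let $(\Delta^m)$ enumerate $\Q_{\geq0}^{k+1}$. For $l\leq k$, use Lemma \ref{lem:free}(2) to choose $r^m_l\geq0$ so that raising the $l$-th coordinate of $y$ by $r^m_l$ raises $F_l$ by $\Delta^m_l$. For $l>k$, set $r^m_l=0$. Proposition \ref{prop:clopen}, applied to the clopen set $p_m^{-1}O_m$, gives an extension $v$ of $\sigma_{r^m}$ that is supported in $N_s$ and satisfies $|v|\leq\Omega(|\sigma_{r^m}|)$ and $p_mv\in O_m$. We create a child $t_m$ with
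\[
c(t_m)=p_mv,\qquad v_{t_m}=v.
\]
Let $P_{t_m}$ be the set of points of $O_m$ that share the first $K$ digits of $p_mv$. For $K$ large, (b) holds. By Lemma \ref{lem:coordinates} we have $y(t_m)=y(s)+r^m$, so (c) holds as well.

Along the edge from $s$ to $t_m$, the gauge $F_l$ increases by $\Delta^m_l$ for $l\leq k$. No coordinate of $y$ decreases, so the $B_{l,j}$ do not change. Finally,
\[
z(t_m)=p_mv\,v^{-1}U(s)^{-1}=p_mU(s)^{-1}.
\]
By \eqref{eq:small} and Lemma \ref{lem:var}(1), each $\Var^D_j$ therefore increases by at most $2^{-k-1}$. So the increment of $(V_0,\dots,V_k)$ is within $2^{-k-1}$ of $\Delta^m$ in each coordinate. Every point of $[0,\infty)^{k+1}$ is within $2^{-k-1}$ of infinitely many $\Delta^m$, so the condition in (e) holds at $s$.

By local finiteness, $P_s-\bigcup_mP_{t_m}$ is clopen. Split it according to the first $k+1$ digits, and make each non-empty piece a further child $t$. Choose its center to satisfy (b), and choose $v_t$ to satisfy (c), using Proposition \ref{prop:clopen} with $C=G$. For every child $t$, choose $N_t$ to satisfy (d). There are countably infinitely many children, and we index them by $\N$. This completes the construction.

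\smallskip
\emph{Step 3: $G$ is homeomorphic to $L(c)$.}
By (a), each $g\in G$ determines a branch $b(g)$ with $g\in P_{b(g)|k}$ for all $k$. Suppose $g_m\to g$. Then $b(g_m)\to b(g)$ in $\N^\N$, because the sets $P_s$ are open. By (b), the center $c(b(g_m)|k)$ shares its first $k$ digits with $g_m$, and its $\varphi$-value is at most $\varphi(g_m)+2^{-k}$. By \eqref{eq:conv}, it converges to $g$ as $m,k\to\infty$. Hence $g\mapsto b(g)$ is a continuous map $G\to L(c)$, and $\lim_kc(b(g)|k)=g$.

Conversely, let $b\in L(c)$ and $g=\lim_kc(b|k)$. Each $P_{b|k}$ is closed and contains all later centers, so it contains $g$. Thus $b=b(g)$. The map $b\mapsto\lim_kc(b|k)$ is therefore inverse to $g\mapsto b(g)$, and it is continuous by the definition of $L(c)$.

\smallskip
\emph{Step 4: $c$ is equivalent to $V$.}
Fix a convergent sequence of branches $b_m\to b$. We claim that if $y$ is steady along it, then so is $U$. By (c), we have $U(s)|_A=\sigma_{y(s)-y(\varnothing)}$. So $U|_A$ is steady, with some limit $\alpha\in\Gamma$. Also by (c), $|v_{b_m|j}|\to0$ as $m,j\to\infty$. By (c) and (d), the elements $v_s$ along any branch form a thin sequence with parameters $2^{-k}$. Given $\epsilon>0$, Lemma \ref{lem:thin}(2) now provides $k$ such that
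\[
D\bigl(U(b|k),U(b_m|n)\bigr)<\epsilon\quad\text{for all large $m$ and all $n\geq k$.}
\]
This is \eqref{eq:cauchy}, and the claim follows.

If $c$ is steady, then so is $y=\theta\circ c$, hence so is $U$, and hence so is $z=cU^{-1}$. If $y$ and $z$ are steady, then so is $U$, and hence so is $c=zU$. Thus $c$ is equivalent to $(y,z)$. By Lemmas \ref{lem:var}(3) and \ref{lem:free}(1), $(y,z)$ is equivalent to the system of all the $F_l$ and $W_l$. By Remark \ref{rem:sum}, that system is equivalent to $V$.

\smallskip
Steps 3 and 4 show that $G$ is homeomorphic to $L(V)$. By (e) and Theorem \ref{thm:unique}, it is homeomorphic to $\Ec^\omega$.
\end{proof}

\subsection{Menger manifolds}
Recall the construction of $M^m_n$ for $1\leq n<m$. Start with $[0,1]^m$. At each stage, divide every remaining cube into $3^m$ equal subcubes, and keep those that meet its $n$-skeleton. The intersection $M^m_n$ of all stages has dimension $n$. It contains the $n$-skeleton of each cube that is kept, so each of its non-empty open subsets contains an $n$-sphere. One defines $\mu^n=M^{2n+1}_n$, and a \emph{$\mu^n$-manifold} is a space locally homeomorphic to $\mu^n$.

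A closed subset of a $\mu^n$-manifold is a \emph{$Z$-set} if every map from $[0,1]^n$ can be uniformly approximated by maps that miss it. We need the following consequences of Bestvina's embedding and unknotting theorems.

\begin{theorem}[\cite{Bes}; see also \cite{CKT}]\label{thm:bestvina}
Let $M$ be a non-empty $\mu^n$-manifold, $n\geq1$.
\begin{enumerate}
\item $M$ contains an arc that is a $Z$-set.
\item For each $Z$-set $Z\subseteq M$ and each open cover $\mathcal U$ of $M$, there is an open cover $\mathcal V$ with the following property. Every homeomorphism of $Z$ onto a $Z$-set that is $\mathcal V$-close to the inclusion extends to a homeomorphism of $M$ that is $\mathcal U$-close to the identity.
\end{enumerate}
\end{theorem}

\begin{again}[Theorem \ref{thm:menger}]
Let $M$ be a non-empty $\mu^n$-manifold, $n\geq1$. Then $\Homeo(M)$ is homeomorphic to $\Ec^\omega$.
\end{again}

\begin{proof}
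If $M$ is compact, let $X=M$ and $G=\Homeo(X)$. Otherwise let $X$ be the one-point compactification of $M$, and let $G\leq\Homeo(X)$ be the stabilizer of the added point. Since $M$ is locally compact and locally connected, $G$ is homeomorphic to $\Homeo(M)$ by \cite{Are}. In both cases $G$ is almost zero-dimensional by Lemma \ref{lem:azd}.

Let $A\subseteq M$ be an arc that is a $Z$-set. We show that it is $G$-flexible. Let $\alpha\in\Gamma$ be supported in a subarc $J$, and let $N\supseteq J$ be open. We may assume that $N$ is a proper subset of $M$. Then $N$ is a $\mu^n$-manifold and $A\cap N$ is a $Z$-set in $N$.

Let $\mathcal U$ be the cover of $N$ by the balls of radius $\frac12d(x,X-N)$ about its points $x$. A homeomorphism of $N$ that is $\mathcal U$-close to the identity extends, by the identity on $X-N$, to an element of $G$. Let $\mathcal V$ be given by Theorem \ref{thm:bestvina}(2). Subdividing the linear path from $\id$ to $\alpha$, write $\alpha$ as a product of elements of $\Gamma$ that are supported in $J$ and are $\mathcal V$-close to the identity on $A\cap N$. Each factor has an extension supported in $N$, and therefore so does $\alpha$. Theorem \ref{thm:general} now applies.
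\end{proof}

\subsection{Sierpi\'nski carpets}
An \emph{$n$-dimensional Sierpi\'nski carpet} is obtained from $S^{n+1}$ by removing the interiors of pairwise disjoint flat closed cells whose diameters tend to zero and whose union is dense. The boundaries of these cells are its \emph{peripheral spheres}. The standard example is $M^{n+1}_n$. Here the role of Bestvina's theorem is played by the extension theorem that \cite{CCS} use in dimension one.

\begin{theorem}[\cite{Why} for $n=1$, \cite{Can} in general; see also \cite{DV}]\label{thm:cannon}
Let $n\neq3$, and let $Y$ and $Y'$ be $n$-dimensional Sierpi\'nski carpets. Every homeomorphism from a peripheral sphere of $Y$ to a peripheral sphere of $Y'$ extends to a homeomorphism $Y\to Y'$.
\end{theorem}

\begin{again}[Theorem \ref{thm:carpet}]
Let $X$ be the $n$-dimensional Sierpi\'nski carpet, where $n\geq1$ and $n\neq3$. Then $\Homeo(X)$ is homeomorphic to $\Ec^\omega$.
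\end{again}

\begin{proof}
Take $X=M^{n+1}_n$. Its homeomorphism group is almost zero-dimensional by Lemma \ref{lem:azd}. We show that the edge $A=[0,1]\times\{0\}^n$ is flexible.

Let $\alpha\in\Gamma$ be supported in a subarc $J$, and let $N\supseteq J$ be open in $X$. For $k$ large there is a box $R=[a,b]\times[0,3^{-k}]^n$, with $a,b$ multiples of $3^{-k}$, such that $J\subseteq R$ and $R\cap X\subseteq N$. This box is a row of cubes kept at stage $k$. So $R\cap X$ is a Sierpi\'nski carpet with $\partial R$ as a peripheral sphere. Define a homeomorphism $h$ of $R$ by
\[
h(u,x)=\bigl((1-\chi(x))\,u+\chi(x)\,\alpha(u),\ x\bigr),\qquad\chi(x)=\prod_{i=1}^n(1-3^kx_i).
\]
It agrees with $\alpha$ on $A\cap R$. It is the identity on the faces $u=a$, $u=b$ and $x_i=3^{-k}$, and these faces contain the frontier of $R\cap X$ in $X$.

By Theorem \ref{thm:cannon}, $h|_{\partial R}$ extends to a homeomorphism of $R\cap X$. Extending further by the identity gives an extension of $\alpha$ supported in $N$. Thus $A$ is flexible, and Theorem \ref{thm:general} completes the proof.
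\end{proof}

\end{document}
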